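# Monoid algebras of $\mathbb N_0[\alpha]$: Gotti's conjecture over every field, and its failure beyond the rationals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_\alpha$ be the additive monoid generated by the powers of a real number $\alpha>0$. Bu, Gotti, Li and Zhao proved that $\mathbb Q[M_{3/4}]$ satisfies the almost ACCP but not the ACCP. We prove the same for $F[M_r]$, for every field $F$ and every rational $r\in(0,1)$ with $1/r\notin\mathbb N$. This settles a conjecture of Gotti. We also determine exactly which integral domains can replace $F$, and we show that the almost ACCP ascends from $M_\alpha$ to $F[M_\alpha]$ for every real $\alpha>0$. In contrast, in every degree $d\ge2$ there is an algebraic $\alpha$ for which atomicity does not ascend. For quadratic $\alpha$ we give a complete classification.

## 1. Introduction

Monoids are commutative and cancellative. An element is an *ACCP element* if every ascending chain of principal ideals starting at the ideal it generates stabilizes. Such an element is *atomic*, that is, a unit or a product of atoms.

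A monoid satisfies the *almost ACCP* if every nonempty finite subset $S$ has an atomic common divisor $e$ such that $s/e$ is an ACCP element for some $s\in S$. It is *MCD* if every such $S$ has a *maximal common divisor*, that is, a common divisor $e$ such that all common divisors of $S/e$ are units. Thus

$$\text{ACCP}\ \Longrightarrow\ \text{almost ACCP}\ \Longrightarrow\ \text{atomic and MCD}.$$

These terms apply to an integral domain through its multiplicative monoid. For $\alpha>0$, put $M_\alpha=\langle\alpha^n:n\ge0\rangle\subseteq(\mathbb R_{\ge0},+)$.

### Previous results

Grams [11] constructed the first atomic domain without the ACCP. For rational $r\in(0,1)$ with $1/r\notin\mathbb N$, Gotti and Li [8] showed that $M_r$ satisfies the almost ACCP but not the ACCP. Gotti [6] conjectured that, for rational $r$, the algebra $\mathbb Q[M_r]$ is atomic whenever $M_r$ is.

Bu, Gotti, Li and Zhao [3] proved that $\mathbb Q[M_{3/4}]$ satisfies the almost ACCP, by analysing the factorizations of $P(x^{2^n})$ in $\mathbb Z[x]$. They also constructed a different rank-one monoid whose algebra over every field satisfies the almost ACCP but not the ACCP. To my knowledge, $3/4$ is the only $r<1$ for which the conjecture was known.

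The corresponding ascent statements for general rank-one monoids are false.

- Atomicity does not ascend to monoid algebras (Gotti–Rabinovitz [9]), even for MCD monoids (Blitz–Gotti–Han–Liang [1]).
- The almost ACCP does not ascend (Gotti–Wang [10]).
- Generalized Grams monoids satisfy the almost ACCP, but their algebras never do, and the atomicity of these algebras depends on the field (Gotti–Kulkarni–Polo [7]).

### New results

**Theorem 1.1.** *Let $r=a/b$, where $2\le a<b$ are coprime integers, and let $D$ be an integral domain.*

1. *$D[M_r]$ does not satisfy the ACCP. It satisfies the almost ACCP if and only if $D$ satisfies the ACCP.*
2. *$D[M_r]$ is atomic if and only if $D$ is atomic and MCD. In that case $D[M_r]$ is also MCD.*
3. *If $D$ satisfies the ACCP, then a nonzero $f\in D[M_r]$ is an ACCP element if and only if some exponent of $f$ is a finite sum $\sum c_nr^n$ with all $c_n\in\{0,\dots,a-1\}$.*

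If $r\ge1$, then $F[M_r]$ satisfies the ACCP by a degree argument. If $r=1/b$ with $b\ge2$, then $M_r$ has no atoms. So Theorem 1.1 proves Gotti's conjecture, over every field.

**Theorem 1.2.** *Let $\alpha>0$ be any real number, and let $D$ be a domain satisfying the ACCP. Then $D[M_\alpha]$ satisfies the almost ACCP if and only if $M_\alpha$ does.*

The rationality hypothesis in the conjecture cannot be dropped.

**Theorem 1.3.** *For every $d\ge2$, the polynomials $5X^d+X-3$ and $5X^d+2X-2$ are irreducible over $\mathbb Q$.*

1. *If $\alpha$ is the positive root of the first, then $M_\alpha$ is atomic, but $D[M_\alpha]$ is not atomic for any domain $D$.*
2. *If $\alpha$ is the positive root of the second, then $D[M_\alpha]$ satisfies the almost ACCP but not the ACCP, for every domain $D$ satisfying the ACCP.*

**Theorem 1.4.** *Let $\alpha>0$ be a quadratic irrational with primitive minimal polynomial $CX^2+BX-A\in\mathbb Z[X]$, where $C>0$. Let $D$ be a domain satisfying the ACCP. If $\alpha$ or its conjugate exceeds $1$, then $D[M_\alpha]$ satisfies the ACCP. Otherwise it does not, and the following hold.*

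1. *If $A=1$ and $B\ge0$, then neither $M_\alpha$ nor $D[M_\alpha]$ is atomic.*
2. *If $B\ge1$ and $A+B<C<2A$, then $M_\alpha$ is atomic but $D[M_\alpha]$ is not.*
3. *If $A\ge2$ and $B=0$, then $D[M_\alpha]$ is atomic but does not satisfy the almost ACCP.*
4. *In all other cases, $D[M_\alpha]$ satisfies the almost ACCP.*

I do not obtain a comparable explicit classification in degree three or more.

The proof of Theorem 1.1, in Sections 2 and 3, replaces the polynomial factorization theory of [3] by a grading argument. For irrational $\alpha$, most of the work lies in deciding whether the monoid itself satisfies the almost ACCP. Sections 4 and 5 develop the tools for this.

## 2. Ascent to monoid algebras

Let $M$ be a submonoid of $\mathbb R_{\ge0}$ and $D$ a domain. For nonzero $f\in D[M]$, let $\operatorname{supp}f$ be its set of exponents, and put $\deg f=\max\operatorname{supp}f$.

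Largest and smallest exponents add under multiplication. Hence $D[M]^\times=D^\times$, and every divisor of a *monomial* $cx^s$ is a monomial. The monomial $cx^e$ divides $f$ exactly when $c$ divides all coefficients of $f$ and $e$ divides all exponents of $f$ in $M$.

Let $\Gamma_\varepsilon$ be the group generated by $M\cap[0,\varepsilon)$. Call $M$ *separated* if $\bigcap_{\varepsilon>0}\Gamma_\varepsilon=\{0\}$.

**Lemma 2.1.** *If the exponents of $f\neq0$ are pairwise incongruent modulo $\Gamma_\varepsilon$, then every divisor of $f$ of degree less than $\varepsilon$ is a monomial. If $M$ is separated, such an $\varepsilon$ exists for every $f\ne0$.*

*Proof.* Grade $D[M]$ by the classes of the exponents in $\mathbb R/\Gamma_\varepsilon$. If $f=gh$ and $\deg g<\varepsilon$, then $g$ is homogeneous of class $0$. So the homogeneous components satisfy $f_c=gh_c$ for every class $c$. A nonzero $f_c$ is a monomial, and therefore so is $g$.

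For the second statement, choose $\varepsilon$ so that $\Gamma_\varepsilon$ contains none of the finitely many nonzero differences of exponents of $f$. ∎

A similar comparison of components appears in [7]. For separated $M$, Lemma 2.1 implies the following condition.

> **(Gap)** For each nonzero $f\in D[M]$ there is $\varepsilon>0$ such that every divisor $g$ of $f$ with $0\in\operatorname{supp}g$ and $\deg g<\varepsilon$ is constant.

**Proposition 2.2.** *Suppose that $D$ satisfies the ACCP and that (Gap) holds.*

1. *If some exponent of $f$ is an ACCP element of $M$, then $f$ is an ACCP element of $D[M]$.*
2. *If $M$ satisfies the almost ACCP, then so does $D[M]$.*

*Proof.* (1) Let $f_0=f$ and $f_{n-1}=g_nf_n$ for $n\ge1$. Starting from an ACCP element $s_0\in\operatorname{supp}f$, write recursively
$$s_{n-1}=t_n+s_n,\qquad t_n\in\operatorname{supp}g_n,\quad s_n\in\operatorname{supp}f_n.$$
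Then $t_n=0$ for large $n$. Also $\deg g_n\to0$, since $\sum\deg g_n\le\deg f$. By (Gap), $g_n\in D$ for large $n$. The ACCP in $D$, applied to the leading coefficients of the $f_n$, shows that $g_n$ is eventually a unit.

(2) We argue as in [3]. Given finitely many nonzero elements, let $S$ be the union of their supports. Choose an atomic common divisor $e$ of $S$ such that $s-e$ is an ACCP element for some $s\in S$. Then $x^e$ is an atomic common divisor of the given elements, and (1) applies to one of the quotients. ∎

**Lemma 2.3.** *If $D[M]$ satisfies the almost ACCP, then so does $M$. If in addition $M$ fails the ACCP, then $D$ satisfies the ACCP.*

*Proof.* For the first statement, apply the definition to sets $\{x^s:s\in S\}$, whose common divisors are unit multiples of powers of $x$. For the second, let $s\in M$ be a non-ACCP element and let $0\ne c\in D$. All common divisors of $\{c,x^s\}$ are units, so $c$ must be an ACCP element. ∎

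The next proof follows Roitman's argument for polynomial rings [14].

**Proposition 2.4.** *If $M$ is separated, and both $M$ and $D$ are atomic and MCD, then $D[M]$ is atomic and MCD.*

*Proof.* By Lemma 2.1, for each $f\ne0$ there is a bound on the number of nonmonomials whose product divides $f$.

Monomials are atomic. Write a nonmonomial $f$ as a product of the largest possible number of nonmonomials. Write each factor as $cx^eg$, where $c$ and $e$ are maximal common divisors of its coefficients and of its exponents. Then $g$ has no nonunit monomial divisor, and by maximality it is not a product of two nonmonomials. So $g$ is irreducible, and $f$ is atomic.

Given a nonempty finite set $\mathcal F$ of nonzero elements, choose a common divisor $g$ that is a product of the largest possible number of nonmonomials, allowing $g=1$. All common divisors of $\mathcal F/g$ are monomials. Let $c$ and $e$ be maximal common divisors of all the coefficients and of all the exponents occurring in $\mathcal F/g$. Then $cx^eg$ is a maximal common divisor of $\mathcal F$. ∎

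## 3. The rational case

We first fix notation for the rest of the paper. Let $0<\alpha<1$, $M=M_\alpha$ and $G=\mathbb Z[\alpha]$. Divisibility refers to the additive monoid $M$. A *representation* of $s\in M$ is a polynomial $P=\sum P_nX^n\in\mathbb N_0[X]$ with $P(\alpha)=s$.

If $\alpha$ is algebraic, $m\in\mathbb Z[X]$ denotes its primitive minimal polynomial. By Gauss's lemma, two representations of an element differ by $m\sum h_nX^n$ with $h_n\in\mathbb Z$, and $G/\alpha G\cong\mathbb Z/m(0)\mathbb Z$. We always put $h_n=0$ for $n<0$.

Clearly
$$M\cap[0,\alpha^{n-1})\subseteq\alpha^nM. \tag{3.1}$$
This has two consequences.

- $M$ is atomic if and only if $1\notin\alpha M$, and then every $\alpha^n$ is an atom (see also [5]). In particular, $M$ is atomic if $|m(0)|\ge2$.
- If $\alpha^{-1}$ is not an algebraic integer, then $M$ is separated. Indeed, $\alpha$ is then a nonunit of the Noetherian domain $G$, so $\bigcap\alpha^nG=0$ by Krull's intersection theorem.

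**Proof of Theorem 1.1.** Here $m=bX-a$, so $M_r$ is atomic and separated. We recall its known arithmetic [8], with proofs.

Suppose $s$ has a representation $P$ with all $P_n<a$. Any representation $Q$ of $s$ satisfies
$$0\le Q_n=P_n-ah_n+bh_{n-1}.$$
By induction, all $h_n\le0$. If $h_L$ were the last nonzero term, then $Q_{L+1}<a-b<0$. So $Q=P$. Thus $s$ has finitely many divisors and is an ACCP element.

Every other element of $M_r$ is divisible by some $ar^n$. The identity
$$ar^n=(b-a)r^{n+1}+ar^{n+1}$$
shows that it is then divisible by $ar^n$ for all large $n$. It also shows that $ar^n$ is not an ACCP element.

Let $S\subseteq M_r$ be finite and nonempty. Using $ar^n=br^{n+1}$, for large $N$ we can write each $s\in S$ as
$$s=\sum_{n<N}c_n(s)r^n+k(s)r^N,\qquad 0\le c_n(s)<a,\quad k(s)\in\mathbb N_0.$$
Subtracting the common divisor $(\min_s k(s))r^N$ turns some element of $S$ into an ACCP element. So $M_r$ satisfies the almost ACCP but not the ACCP.

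Part (1) now follows from Proposition 2.2 and Lemma 2.3. In (3), sufficiency is Proposition 2.2(1). If no exponent of $f$ has the stated form, then the non-ACCP element $x^{ar^n}$ divides $f$ for large $n$. This gives necessity.

In (2), sufficiency and the last assertion follow from Proposition 2.4. Conversely, suppose $D[M_r]$ is atomic. Then $D$ is atomic, because divisors of constants are constants. Given nonzero $c_0,\dots,c_k\in D$, the element $f=\sum c_ix^{r^i}$ has degree $1$, which is an atom of $M_r$. A factorization of $f$ into irreducibles therefore has exactly one nonconstant factor. So $f=cg$ with $c\in D$ and $g$ irreducible, and $c$ is a maximal common divisor of $c_0,\dots,c_k$. ∎

## 4. Arbitrary real generators

Positive conjugates give isomorphic monoids. We may therefore always replace an algebraic $\alpha$ by its largest positive conjugate. Consider the following hypothesis.

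> **($\ast$)** The number $\alpha\in(0,1)$ is algebraic of degree $d$, it is the largest positive root of $m$, and no other root of $m$ has modulus $\alpha$.

Call a root $\gamma$ of $m$ *small* if $|\gamma|<\alpha$, and *large* if $|\gamma|>\alpha$. Let $\sigma_\gamma$ be the embedding of $\mathbb Q(\alpha)$ sending $\alpha$ to $\gamma$. Fix $\rho\in(0,\alpha)$ with $|\gamma|\le\rho$ for every small root. For $g\in G$, put
$$\nu(g)=\sup\{n:g\in\alpha^nG\},\qquad \|g\|=\max\bigl(\{\rho^{\nu(g)}\}\cup\{|\sigma_\gamma(g)|:\gamma\text{ small}\}\bigr),$$
where $\rho^\infty=0$. This function is symmetric and subadditive, and $\|\alpha^n\|\le\rho^n$.

Call $w\in M$ a *cushion* if there is $\eta>0$ such that
$$w+g\in M\quad\text{whenever } g\in G,\ g>-\eta,\ \|g\|<\eta. \tag{4.1}$$

**Lemma 4.1.** *Assume ($\ast$). There is $N\in\mathbb N$ such that $\alpha^nN(1+\alpha+\dots+\alpha^{d-1})$ is a cushion for every $n\ge0$. Moreover, $M$ fails the ACCP.*

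*Proof.* The real polynomial $\prod_{\gamma\text{ large}}(X-\gamma)$ is positive on $[0,\infty)$. By Pólya's theorem [13], its product with a high power of $1+X$ is a polynomial $U$, say of degree $k$, all of whose $k+1$ coefficients are positive.

Suppose values $b_\gamma$ are prescribed at the large roots, with $b_{\bar\gamma}=\overline{b_\gamma}$. Interpolate them and add a multiple of $U$. This gives a real polynomial of degree at most $k$ that takes these values and has coefficients in $[0,c\max|b_\gamma|]$, where $c$ is independent of the $b_\gamma$. If there are no large roots, use the zero polynomial.

Let $\kappa$ be the sum of the absolute values of the coefficients of $m$. Take $g=P(\alpha)$ with $P\in\mathbb Z[X]$, $g>-1$ and $\|g\|<1$. Choose $j$ with $(g+1)(\rho/\alpha)^j\le1$. For $L\ge\max(j,d,\deg P)$, consider the real polynomial
$$Y_L=P-(g+1)\alpha^{-j}X^j-\kappa\sum_{i=0}^{L+k}X^i.$$
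At $\alpha$ and at the small roots, $|Y_L|\le2+\kappa/(1-\alpha)$. At a large root, as $L\to\infty$,
$$|\gamma^{-L}Y_L(\gamma)|=O\bigl(L\max(1,|\gamma|^{-L})\bigr)=o(\alpha^{-L}).$$
So there is a polynomial $T_L$ of degree at most $k$, with nonnegative coefficients of size $o(\alpha^{-L})$, such that $Y_L-X^LT_L$ vanishes at all large roots. At the other roots, $X^LT_L$ tends to $0$.

Fix $L$ so large that $|Y_L-X^LT_L|\le3+\kappa/(1-\alpha)$ at every root of $m$. Let $Z$ be the remainder of $Y_L-X^LT_L$ modulo $m$. By interpolation, the coefficients of $Z$ are bounded in absolute value by a positive integer $N$ that does not depend on $g$. Put $W=N(1+X+\dots+X^{d-1})$ and
$$Q=(W+Z)+(g+1)\alpha^{-j}X^j+X^LT_L+\kappa\sum_{i=0}^{L+k}X^i.$$
Then $Q$ has degree $L+k$, and its coefficients in degrees $0,\dots,L+k$ are all at least $\kappa$. Also $Q=P+W+mH$ with $H\in\mathbb R[X]$ and $\deg H\le L+k-d$.

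Round the coefficients of $H$ down to integers. This changes only the coefficients of $Q$ in degrees $0,\dots,L+k$, each by at most $\kappa$. The result lies in $\mathbb N_0[X]$ and has value $g+W(\alpha)$ at $\alpha$. So $W(\alpha)$ is a cushion.

If $\|g\|<1$, then $g/\alpha\in G$ and $\|g/\alpha\|\le c'\|g\|$ for a constant $c'$. Hence $\alpha w$ is a cushion whenever $w$ is. Finally, if $w$ is a cushion, then so is $w-\alpha^n$ for large $n$. Iterating gives a strictly ascending chain of principal ideals. ∎

The following consequence is essentially known; see Handelman [12] and Chen–Gotti–Lu–Yao [4].

**Corollary 4.2.** *Let $\alpha\in(0,1)$ be the largest positive root of $m$. If $M_\alpha$ is atomic and $\alpha^{-1}$ is an algebraic integer, then $m$ has a root of modulus less than $\alpha$.*

*Proof.* Suppose not, and let $k$ be the number of roots of modulus $\alpha$. Boyd [2] proved that an irreducible integer polynomial with exactly $k$ roots of maximal modulus, one of them real, is a polynomial in $X^k$. Applied to the reciprocal of $m$, this gives $m(X)=m_1(X^k)$.

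So $\beta=\alpha^k$ satisfies ($\ast$), has no small conjugate, and is a unit of $\mathbb Z[\beta]$. Thus $\|\cdot\|$ vanishes identically on $\mathbb Z[\beta]$. By Lemma 4.1, $M_\beta$ contains every sufficiently large element of $\mathbb Z[\beta]$. In particular, it contains $\beta^{-n}$ for some $n\ge1$. Then $1\in\alpha M_\alpha$, contradicting atomicity. ∎

**Proof of Theorem 1.2.** Necessity is Lemma 2.3. For sufficiency, replace $\alpha$, if it is algebraic, by its largest positive conjugate. By Proposition 2.2, it suffices to prove (Gap) when $M_\alpha$ is atomic.

If $\alpha\ge1$, or if $\alpha^{-1}$ is not an algebraic integer, then $M_\alpha$ is separated and we are done. Otherwise, Corollary 4.2 gives an embedding $\sigma$ with $\theta=|\sigma(\alpha)|/\alpha<1$. Given $f\neq0$, choose $n\ge1$ such that
$$|\sigma(s-s')|>\theta^n|s-s'|\quad\text{for all distinct }s,s'\in\operatorname{supp}f. \tag{4.2}$$

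Suppose that $g$ is a nonconstant divisor of $f$ with $0\in\operatorname{supp}g$ and $\deg g<\alpha^{n-1}$. View exponents as points of $\mathbb Q(\alpha)\otimes_{\mathbb Q}\mathbb R$. Since the nonzero exponents are positive real numbers, $0$ is a vertex of the convex hull of $\operatorname{supp}g$. Let $[0,t]$ be an edge of this hull.

The linear functionals whose minimum on the hull is attained exactly on this edge form a nonempty open subset of $t^\perp$. Choose such a functional $\ell$ that vanishes on no difference of exponents of $f$ lying outside $\mathbb Qt$.

Taking the sum of the terms of least $\ell$-value is a multiplicative operation. It gives a nonmonomial for $g$, and hence for $f$. So $s-s'\in\mathbb Qt$ for some distinct exponents $s,s'$ of $f$. But $t\in\alpha^nM$ by (3.1), so $|\sigma(t)|\le\theta^nt$. This contradicts (4.2). ∎

## 5. A criterion for $M_\alpha$ to satisfy the almost ACCP

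In this section, assume ($\ast$) and that $M$ is atomic. By Krull's theorem and Corollary 4.2, $\|g\|=0$ only for $g=0$. Topological terms for $G$ refer to the metric $\|g-g'\|$. Inequalities between elements of $G$ refer to their real values.

Call $s\in M$ *tame* if only finitely many powers $\alpha^n$ divide it, and *wild* otherwise. A tame element has finitely many representations, so it is an ACCP element.

**Proposition 5.1.** *If a nonempty finite set $S\subseteq M$ has a cushion as a common divisor, then it has a common divisor $e$ such that some element of $S-e$ is tame.*

*Proof.* By Lemma 4.1 there are cushions $w_n$ with $w_n\to0$ in $\mathbb R$ and $\|w_n\|\to0$. For $y\in G$, define
$$\varphi(y)=\lim_{\delta\downarrow0}\ \inf\{u\in M:\|u-y\|<\delta\}\in[0,\infty].$$
This function is subadditive and lower semicontinuous, and $\varphi(u)\le u$ for $u\in M$. We need three further properties.

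**(a)** *If $\varphi(y)<\infty$ and $\varepsilon>0$, then for every sufficiently large $n$ we have $|\varphi-\varphi(y)|<\varepsilon$ on a neighbourhood of $y+w_n$.*

Given $g\in G$, choose integers $k_i$ with $g_i=g+k_i\alpha^i\in[0,\alpha^i)$. Then
$$\|g_i-g\|\le(|g|\alpha^{-i}+1)\rho^i\to0.$$
If $\|g\|$ is small enough in terms of $n$, then $w_n+g_i\in M$ for large $i$, so $\varphi(w_n+g)\le w_n$. Hence $\varphi(y+w_n+g)\le\varphi(y)+w_n$. The required lower bound follows from lower semicontinuity at $y$.

**(b)** *If $\varphi\le y-\varepsilon$ on a neighbourhood of $y\in G$, for some $\varepsilon>0$, then $y\in M$.*

For large $n$, the element $y'=y-w_n$ satisfies $\varphi(y')<y'$. So there are $u\in M$ with $u<y'$ and $\|y'-u\|$ arbitrarily small. Since $w_n$ is a cushion, $y=u+\bigl(w_n+(y'-u)\bigr)\in M$.

**(c)** *For $y_1\in G$ and $\lambda>0$, the function $\Phi(y)=\varphi(y)+\lambda\|y-y_1\|$ attains its infimum on $G$. Every minimizer $y$ is a tame element of $M$, and $\varphi(y)=y$.*

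The penalty term is in the spirit of Ekeland's variational principle. Put $J(u)=u+\lambda\|u-y_1\|$ for $u\in M$, and let $\mu=\inf J$. The definition of $\varphi$ gives $\Phi\ge\mu$ on $G$ and $\Phi\le J$ on $M$.

Choose $n_0$ with $\lambda\rho^n\le\alpha^n/2$ for $n\ge n_0$. For $u'\in M$ and $u''\in\alpha^{n_0}M$, we then have
$$\lambda\|u''\|\le u''/2,\qquad J(u'+u'')\ge J(u')+u''/2. \tag{5.1}$$
Every $u\in M$ is such a sum with $u'\in M'=\langle\alpha^n:n<n_0\rangle$. The monoid $M'$ has finitely many elements in each bounded real interval. So $J$ attains the value $\mu$ on $M'$, and hence so does $\Phi$.

Now suppose $\Phi(y)=\mu$. Choose $u_i\in M$ with $\|u_i-y\|\to0$ and $u_i\to\varphi(y)$ in $\mathbb R$. Split $u_i=u_i'+u_i''$ as above. Since $J(u_i)\to\mu$, (5.1) gives $u_i''\to0$ and $\|u_i''\|\to0$. Along a subsequence, $u_i'$ is a constant $u'$. Thus $y=u'\in M$ and $\varphi(y)=y$. Now $J(y)=\mu$, so by (5.1) no $\alpha^n$ with $n\ge n_0$ divides $y$. This proves (c).

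**Construction of the divisor.** Let the cushion $w$ be a common divisor of $S$, with $\eta$ as in (4.1). Put $T=S-w$, and define
$$\psi_t(z)=\varphi(t+z)-t\qquad(t\in T,\ z\in G).$$
Since $\varphi(t)\le t$, (a) gives a nonempty open set $U_0\subseteq\{z:\|z\|<\eta\}$ on which every $\psi_t$ is less than $\eta$.

For $z\in U_0$, let $T(z)$ be the set of $t\in T$ that maximize $\psi_t(z)$. Choose $z_0\in U_0$ so that $T_0=T(z_0)$ has the least possible cardinality. Apply (a) at the points $t+z_0$. This gives a nonempty open set $U\subseteq U_0$, a real number $c$ and $\varepsilon>0$ such that, on $U$,
$$\psi_t>c\quad(t\in T_0),\qquad \psi_t<c-\varepsilon\quad(t\in T\setminus T_0).$$
For $z\in U$ we get $T(z)\subseteq T_0$, and hence $T(z)=T_0$ by minimality. So the functions $\psi_t$ with $t\in T_0$ coincide on $U$.

Fix $z_1\in U$. Since $\psi_t\ge-t$, we can choose $\lambda$ so large that, for each $t\in T_0$, all minimizers of $\psi_t(z)+\lambda\|z-z_1\|$ lie in $U$. Minimizers exist by (c). These functions agree on $U$, so they have a common minimizer $z\in U$.

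By (c), for every $t\in T_0$ the element $t+z$ lies in $M$ and is tame, and $\psi_t(z)=z$. In particular, $c<z<\eta$.

For $t\in T\setminus T_0$, we have $\varphi<t+c-\varepsilon<t+z-\varepsilon$ on $t+U$. So $t+z\in M$ by (b).

Finally, $e=w-z\in M$ by (4.1). The set $S-e=T+z$ lies in $M$ and contains a tame element. ∎

Call a nonempty finite set $S\subseteq M$ *bad* if all elements of $S-e$ are wild for every common divisor $e$ of $S$. Each such $S-e$ is then bad as well. If there are no bad sets, then $M$ satisfies the almost ACCP.

**Corollary 5.2.** *Let $v\in M$ satisfy $(1-\alpha)v\in M\setminus\{0\}$. Suppose that each element of each bad set is divisible by $\alpha^nv$ for some $n$. Then $M$ satisfies the almost ACCP.*

*Proof.* We have $\alpha^nv=\alpha^n(1-\alpha)v+\alpha^{n+1}v$. So $\alpha^nv$ is divisible by $\alpha^kv$ for all $k\ge n$, and by every sufficiently high power of $\alpha$. In particular, every bad set has a common divisor of the form $\alpha^nv$.

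Suppose $S$ is bad, and let $N$ be as in Lemma 4.1. Removing such common divisors $Nd$ times gives a common divisor $\sum_{i=1}^{Nd}\alpha^{n_i}v$ of $S$. For large $n$, this sum is divisible by the cushion $\alpha^nN(1+\dots+\alpha^{d-1})$. This contradicts Proposition 5.1. ∎

## 6. Trinomials

**Proposition 6.1.** *Suppose that $\alpha>0$ has primitive minimal polynomial $m=CX^d+BX-A$, where $d\ge2$ and $A,B,C$ are positive integers with $A+B\le C<2A$. Then $M_\alpha$ is atomic. If $C\alpha^n<1$, then over every domain $D$ the binomial*
$$f=x^{1+C\alpha^n}+x^{C\alpha^{n+1}}$$
*is not a product of irreducibles of $D[M_\alpha]$.*

*Proof.* Put $E=C-A$, so that $1\le B\le E<A$. We have $\alpha<1$ and $A\ge2$. Hence $1\notin\alpha G$, and $M$ is atomic.

**Step 1.** *For every $n\ge0$, the representations of $C\alpha^n$ are exactly the polynomials $X^nQ^{(j)}$ with $j\ge0$, where*
$$Q^{(j)}=(E+BX)\sum_{i=0}^{j-1}X^{di}+CX^{dj}.$$

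These are representations, because $Q^{(j)}=C+m\sum_{i=0}^{j-1}X^{di}$. Conversely, put $P=CX^n$. Any representation $Q$ satisfies
$$0\le Q_i=P_i-Ah_i+Bh_{i-1}+Ch_{i-d}.$$
Since $B<A$ and $C<2A$, induction gives $h_i\le1$ for $i\in n+d\mathbb N_0$, and $h_i\le0$ for all other $i$.

Suppose that $i$ is the largest index with $h_i<0$. If $i+d\ne n$, then $Q_{i+d}\le B-C<0$. If $i+d=n$, then $i+1<n$ and $Q_{i+1}\le-B<0$. Both are impossible, so all $h_i\ge0$.

Finally, if $h_i=1$ and $i>n$, then $Q_i=-A+Ch_{i-d}$, which forces $h_{i-d}=1$. This proves Step 1.

**Step 2.** *The set $\{C\alpha^n,C\alpha^{n+1}\}$ has no maximal common divisor.*

Let $R$ be a representation of a common divisor $e$. Then $R\le X^nQ^{(j)}$ and $R\le X^{n+1}Q^{(j')}$ coefficientwise, for some $j$ and $j'$.

In degrees not divisible by $d$, the coefficients of $Q^{(j)}$ and $Q^{(j')}$ are at most $B$. So the second inequality gives $R_{n+dj}\le B\le E$, and the first gives $R_{n+1+dj'}\le B\le E$. It follows that both inequalities remain true when $j$ and $j'$ are replaced by any larger integer $J$.

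Choose $i\in n+1+d\mathbb N_0$ with $i>\deg R$. For large $J$, both inequalities also hold for $R+X^i$. So $e+\alpha^i$ is a common divisor.

**Step 3.** Suppose $f=f_1\cdots f_k$ with all $f_i$ irreducible. Since $\deg f\notin\alpha G$, (3.1) shows that some factor, say $f_1$, has degree at least $1$. Then $g=f_2\cdots f_k$ has degree less than $1$.

The two exponents of $f$ are incongruent modulo $\Gamma_1\subseteq\alpha G$. By Lemma 2.1, $g$ is a monomial, so it is a unit times $x^e$ with $e\in\alpha M$.

The element $1+C\alpha^n-e$ of $M$ lies outside $\alpha G$, so it is divisible by $1$. Thus $e$ is a common divisor of $C\alpha^n$ and $C\alpha^{n+1}$. By Step 2, some $x^{\alpha^i}$ divides the binomial $f_1$. This contradicts the irreducibility of $f_1$. ∎

**Proof of Theorem 1.3.** Both polynomials are primitive, have prime leading coefficient, and have all their roots in $0<|z|<1$. A proper factorization would give a nonconstant monic integer factor whose constant term has modulus strictly between $0$ and $1$. So both are irreducible.

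Part (1) is Proposition 6.1 with $(A,B,C)=(3,1,5)$.

In (2), let $\gamma$ be a root with $|\gamma|\le\alpha$. Equality must hold in
$$2=\operatorname{Re}(2\gamma+5\gamma^d)\le2\alpha+5\alpha^d=2,$$
so $\gamma=\alpha$. As there is only one positive root, ($\ast$) holds. Also $M$ is atomic, since $m(0)=-2$.

A wild element has two distinct representations. Their lowest differing coefficients differ by an even integer, so the element is divisible by some $2\alpha^n$. Since $2(1-\alpha)=5\alpha^d$, Corollary 5.2 applies with $v=2$. Theorem 1.2 and Lemma 4.1 finish the proof. ∎

## 7. Proof of Theorem 1.4

We may take $\alpha$ to be the larger root of $m=CX^2+BX-A$. If $\alpha>1$, every nonconstant element of $D[M]$ has degree at least $1$, so the ACCP holds. From now on assume $\alpha<1$, so that $m(1)\ge1$.

In case (1), $1=B\alpha+C\alpha^2\in\alpha M$. So $M$ has no atoms, and $x$ is not a product of irreducibles.

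Case (2) follows from Proposition 6.1.

In case (3), put $r=A/C$. Then $M=M_r\oplus\alpha M_r$, so $D[M]\cong(D[M_r])[M_r]$. By Theorem 1.1, $D[M_r]$ is atomic and MCD but fails the ACCP. A second application of Theorem 1.1 gives the claim.

In case (4) we have $B\ne0$, so ($\ast$) holds. If $B>0$, then $A\ge2$ and $M$ is atomic. If $B<0$, the conjugate $\alpha'$ satisfies $|\alpha'|<\alpha$. A relation $1=\sum_{i\ge1}c_i\alpha^i$ with $c_i\in\mathbb N_0$ would give $1=|\sum c_i(\alpha')^i|<1$, so $M$ is again atomic. By Lemma 4.1, the ACCP fails. By Theorem 1.2, it remains to verify the hypothesis of Corollary 5.2.

### Notation

Put
$$\tau(p,q)=Cp+(B+C\alpha)q=Cp+Aq/\alpha,\qquad u=\tau(1,1).$$
Then $(1-\alpha)u=m(1)$ is a positive integer.

Fix a representation $P$ of a nonzero $s\in M$. Call an integer sequence $(h_n)_{n\ge0}$, not necessarily finitely supported, *admissible* if
$$Q_n:=P_n-Ah_n+Bh_{n-1}+Ch_{n-2}\ge0\quad\text{for all }n. \tag{7.1}$$
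Finitely supported admissible sequences correspond to representations of $s$. If $s$ is wild, there are such sequences whose last nonzero term $h_L$ has arbitrarily large index. For large $L$ this term is positive, since $Q_{L+2}=Ch_L$.

For $n>\deg P$, evaluating $P+m\sum_{i<n}h_iX^i$ at $\alpha$ gives
$$s=\sum_{i<n}Q_i\alpha^i+\alpha^n\tau(h_{n-2},h_{n-1}). \tag{7.2}$$

There are three possible sign patterns.

### Case $A>0$, $B<0$

Here $B+C>A$, so $u\in M$. Let $s$ be wild, and take an admissible sequence with last nonzero term $h_L>0$, where $L>\deg P$. The inequality $Q_{L+1}=Bh_L+Ch_{L-1}\ge0$ forces $h_{L-1}\ge1$.

Replacing $h_L$ by $1$ preserves admissibility: it does not decrease $Q_L$ or $Q_{L+1}$, and it makes $Q_{L+2}=C$. Now $Q_{L+1}\ge B+C$, so $\alpha^{L+1}u$ divides $s$. Corollary 5.2 applies with $v=u$.

### Case $A<0$, $B<0$

In (7.1), only $h_{n-1}$ has a negative coefficient. So if two sequences satisfy (7.1) at a given $n$, their termwise maximum does too.

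Let $s$ be wild, and put $n_0=\deg P$. Taking the maximum with the zero sequence, we obtain admissible sequences $h\ge0$ with last nonzero term $h_L$ for arbitrarily large $L$. By (7.2),
$$\tau(h_j,h_{j+1})=\sum_{i\ge j+2}Q_i\alpha^{i-j-2}\in M\qquad(j\ge n_0).$$
As $A<0$, it follows that $h_{j+1}>0$ implies $h_j>0$. Hence $h_j>0$ for $n_0\le j\le L$.

The value $h_{n_0}$ is bounded independently of $L$, because it is determined by $Q_0,\dots,Q_{n_0}$ and $0\le Q_i\le s\alpha^{-i}$. So for large $L$ there is $j\in[n_0,L)$ with $0<h_j\le h_{j+1}$. Then
$$h_ju=h_jm(1)+|A|(h_{j+1}-h_j)+\alpha\,\tau(h_j,h_{j+1})\in M.$$
Thus there is a least positive integer $k$ with $ku\in M$. It does not depend on $s$, and $k\le h_j\le h_{j+1}$.

Replace $h_n$ by $\max(h_n,k)$ for all $n\ge j$. This leaves (7.1) unchanged for $n\le j+1$. It preserves (7.1) for $n\ge j+2$, because the constant sequence $k$ gives $Q_n=km(1)>0$ there. The new sequence is admissible and eventually equal to $k$. By (7.2), $\alpha^nku$ divides $s$ for large $n$. Corollary 5.2 applies with $v=ku$.

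### Case $A\ge2$, $B>0$

Here $\tau(p,q)\in M$ for all $p,q\in\mathbb N_0$. Call an element *regular* if it is divisible by $\alpha^nu$ for some $n$, and hence for all large $n$. We show that every element of a bad set is regular.

Define the *greedy sequence* of $P$ by
$$h_n=\bigl\lfloor(P_n+Bh_{n-1}+Ch_{n-2})/A\bigr\rfloor.$$
It is nonnegative and admissible. By induction, it dominates every admissible sequence. So it has infinitely many positive terms when $s$ is wild.

For this sequence, every $Q_n$ lies in $\{0,\dots,A-1\}$, which is a complete residue system for $G/\alpha G$. By (7.2), the values $\tau(h_{n-2},h_{n-1})$ for large $n$ therefore depend only on $s$, and not on $P$.

Let $s$ be wild and not regular. For large indices, two consecutive greedy terms cannot both be positive, by (7.2). They cannot both vanish either, since all later terms would then vanish. So positive and zero terms eventually alternate. From then on, the positive terms satisfy
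$$Bh_n<A,\qquad h_{n+2}=\lfloor Ch_n/A\rfloor.$$
They form a bounded monotone sequence, so they are eventually equal to some $k\ge1$. This $k$ depends only on $s$, and we call it the *level* of $s$. It satisfies
$$Bk<A,\qquad 0\le(C-A)k<A. \tag{7.3}$$
In particular, $B<A\le C<2A$. We are not in case (2), and $C\ne A+B$ because $m(-1)\ne0$. Hence $C<A+B$.

For large $n$, the value of $\tau$ in (7.2) alternates between $Ck$ and $(B+C\alpha)k$. So $Bk\alpha^n$ divides $s$ for all large $n$.

Now suppose that some bad set contains a nonregular element. Choose a bad set $S$ and a nonregular $s\in S$ whose level $k$ is as small as possible. For large $n$, the element $Bk\alpha^n$ divides every nonregular element of $S$, since their levels are at least $k$. It also divides every regular element of $S$, since $Bk<C$. So $S-Bk\alpha^n$ is bad.

Take $n$ large, of the parity for which $\tau(h_{n-2},h_{n-1})=Ck$. Then
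$$s'=s-Bk\alpha^n=\sum_{i<n}Q_i\alpha^i+(C-B)k\alpha^n$$
belongs to a bad set, so it is wild. It is not regular, because it divides $s$.

By (7.3), the greedy sequence of this representation of $s'$ is
$$0,\dots,0,k',0,k',0,\dots,\qquad k'=\lfloor(C-B)k/A\rfloor<k.$$
If $k'=0$, then $s'$ is not wild. If $k'>0$, then $s'$ has smaller level than $s$. Both are contradictions.

So Corollary 5.2 applies with $v=u$, and Theorem 1.4 is proved. ∎
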